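# The Haar weights on the quantum $az+b$-group by spectral averaging

Claude

*Autonomous unpublished manuscript*

**Abstract**

Van Daele proved that Woronowicz's quantum $az+b$-group at a root of unity is a locally compact quantum group, and that its scaling group does not preserve the Haar weights. His proof, like the later one by Woronowicz, rests on the polar decomposition of the antipode, or on the modularity of the multiplicative unitary. These are obtained from the Fourier transform of the quantum exponential function.

We give a proof that starts from the values of the comultiplication on the two generators and needs none of this. Invariance is reduced to an averaging formula for the spectral measures of the operators $sa+b$. That formula follows from one commutator identity and Liouville's theorem.

## 1. Introduction

The classical $az+b$-group consists of the affine transformations of the complex plane. In the coordinates $a$ and $b$, its product is described by
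$$\Phi(a)=a\otimes a,\qquad \Phi(b)=a\otimes b+b\otimes 1 .$$
Its Haar measures are found by two substitutions, a dilation and a translation. Woronowicz [W1] quantized this group by taking for $a$ and $b$ normal operators with $ab=q^2ba$, where $q=e^{\pi i/n}$. The dilations survive as automorphisms. But the spectrum of $b$ is now a union of $2n$ rays, which is not closed under addition, and so the second substitution is lost.

The Haar weights were found by Van Daele [VD]. He showed that one gets a locally compact quantum group in the sense of Kustermans and Vaes [K-V], and that the scaling group multiplies the right Haar weight by $e^{-4\pi t/n}$. He constructs the weight from a left Hilbert algebra and proves invariance by matching its modular group with the scaling group of the dual.

Woronowicz [W2] then gave a general trace formula for a right invariant weight attached to a modular multiplicative unitary. In this example it reads $\operatorname{Tr}(|b|\,\cdot\,|b|)$; see section 1 of [P-S]. This is the shortest earlier proof that we know. Modular multiplicative unitaries also underlie the constructions in [So] and, in higher rank, in [DC-S-S-V].

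In both proofs, the hard part is done before the weight appears. It is the polar decomposition of the antipode, or the modularity of the multiplicative unitary, which is proved in [W1] by a detailed study of the quantum exponential function and its Fourier transform.

We remove this step. From [W1] we take only the construction of the pair $(A,\Phi)$ that the theorem is about. The lost substitution is replaced by the formula
$$\int_\Gamma g(sa+b)\,|s|^2\,ds=\Big(\int_\Gamma g(z)\,|z|^2\,dz\Big)\,|a|^{-2},$$
where $\Gamma$ is the multiplicative group formed by the rays. To prove it, we replace $b$ by $rb$. The fact that $sa+rb$ commutes with functions of itself makes the left side periodic in $\log r$, with an imaginary period. It grows too slowly to be anything but constant, and at $r=0$ the formula is evident.

Several ingredients come from earlier work. The weight is Van Daele's and its trace form is Woronowicz's. The anti-automorphism in 2.4 is the unitary antipode of [W1], implemented as in [VD]. The averaging formula is an analogue, for normal operators, of the spectral averaging of Birman–Solomyak and Simon–Wolff (see [Si] and [S-W]), though we use a different method. Periodicity and growth are used in a similar way in [So] to characterize the quantum exponential function.

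In section 2 we describe $(A,\Phi)$ and its symmetries. Section 3 contains the averaging formula. In section 4 we prove the results of [VD] numbered there 4.4, 4.5, 4.11 and 4.12. We end with some comments in section 5.

Our *conventions* are as follows. Scalar products are linear in the first variable. We put $p_\xi=\langle\,\cdot\,,\xi\rangle\xi$ and $\omega_\xi=\langle\,\cdot\,\xi,\xi\rangle$. The identity map is $\iota$ and the flip is $\Sigma$. The closure of a sum $X+Y$, defined on $D(X)\cap D(Y)$, is $X\dotplus Y$. We let $\|X\xi\|=\infty$ if $\xi\notin D(X)$.

We use two standard consequences of the equality $D(T)=D(T^*)$ for a normal operator $T$. First, $T$ has no proper normal extension. Second, if $T$ extends a densely defined sum $X+Y$ of normal operators, then $T^*$ extends $X^*+Y^*$.

## 2. The operators, the C\*-algebra and the comultiplication

As in [VD], let $n\ge2$ and $q=e^{\pi i/n}$. Put
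$$\Gamma=\{q^ke^t\mid k\in\mathbb Z_{2n},\ t\in\mathbb R\},\qquad \overline\Gamma=\Gamma\cup\{0\}.$$
The group $\Gamma$ is self-dual through $\chi(q^ke^t,q^{k'}e^{t'})=q^{kk'}e^{-intt'/\pi}$. All integrals over $\Gamma$ refer to the Haar measure $\frac1{2\pi}\sum_k dt$, for which the Fourier transform is unitary.

**2.1 Definition** On $H=L^2(\Gamma)$, define normal operators $a=u|a|$ and $b=v|b|$ by
$$(b\xi)(\gamma)=\gamma\,\xi(\gamma),\qquad (u\xi)(\gamma)=\xi(q\gamma),\qquad (|a|^{it}\xi)(\gamma)=\xi(e^{-\pi t/n}\gamma).$$
Let $A$ be the closed linear span of the operators $g(b)h(a)$ with $g\in C_0(\overline\Gamma)$ and $h\in C_0(\Gamma)$.

We have $uv=qvu$ and $|a|^{it}b|a|^{-it}=e^{-\pi t/n}b$. By the Stone–von Neumann theorem, every admissible pair in the sense of [VD] is a multiple of this one.

The C\*-algebra $A$ is the crossed product $C_0(\overline\Gamma)\rtimes\Gamma$. It contains the compact operators $\mathcal K=C_0(\Gamma)\rtimes\Gamma$, and $A/\mathcal K=C_0(\Gamma)$. The corresponding characters are $\varepsilon_\gamma(g(b)h(a))=g(0)h(\gamma)$.

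For $\gamma=q^ke^t$, let $U_\gamma=v^{-k}|b|^{int/\pi}$. This is multiplication by $\overline{\chi(\gamma,\cdot)}$, and
$$U_\gamma aU_\gamma^*=\gamma a,\qquad U_\gamma bU_\gamma^*=b .$$

Let $\mathcal D$ be the span of the functions that live on a single ray and have there the form $q^ke^t\mapsto e^{-ct^2+c't}$, with $c,c'\in\mathbb C$ and $\operatorname{Re}c>0$. This space is invariant under $u$, $v$, all complex powers of $|a|$ and $|b|$, and the Fourier transform. It is a core for $a$, $b$ and $b^*$, and $ab=q^2ba$ on $\mathcal D$.

The following result defines the quantum group. It is our only input from [W1]; see also section 1 of [P-S]. It is stated there for $n\geq3$, and we follow [VD] in including $n=2$.

**2.2 Theorem** (Woronowicz)

i) *The sum $a+b$ is closable, and $a\dotplus b$ is normal with spectrum in $\overline\Gamma$.*

ii) *There is a coassociative non-degenerate $^*$-homomorphism $\Phi:A\to M(A\otimes A)$ such that, as affiliated elements,*
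$$\Phi(a)=a\otimes a,\qquad \Phi(b)=a\otimes b\dotplus b\otimes1 .$$

iii) *There is a unitary $W$ on $H\otimes H$ with $\Phi(x)=W(x\otimes1)W^*$.*

We use iii) to extend $\Phi$ to $B(H)$. For $s\in\Gamma$ we put
$$T_s=U_s(a\dotplus b)U_s^*=sa\dotplus b .$$

**2.3 Lemma** *For $x\in A$ and $\gamma\in\Gamma$ we have*
$$\Phi(U_\gamma xU_\gamma^*)=(1\otimes U_\gamma)\Phi(x)(1\otimes U_\gamma^*),\qquad (\iota\otimes\varepsilon_\gamma)\Phi(x)=U_\gamma xU_\gamma^* .$$
*The first formula holds for all $x\in B(H)$. If $H\otimes H$ is identified with $L^2(\Gamma,H)$ using the variable $s$ of the second factor, then $\Phi(b)=\int^\oplus T_s\,ds$.*

**Proof:** The two formulas hold on $a$ and $b$ by 2.2.ii. The direct integral is a normal extension of $a\otimes b+b\otimes1$, so it equals $\Phi(b)$. ∎

The next result will let us pass between left and right.

**2.4 Proposition** *There is an anti-unitary involution $I$ on $H$ such that $R(x)=Ix^*I$ satisfies*
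$$R(A)=A,\qquad \Phi\circ R=\Sigma\circ(R\otimes R)\circ\Phi .$$
*The normal operator $\tilde b=R(b)$ and its adjoint have $\mathcal D$ as a core, and $\tilde b=-qa^{-1}b=-q^{-1}ba^{-1}$ on $\mathcal D$.*

**Proof:** Define $\alpha(q^ke^t)=(-1)^ke^{-\pi ik^2/2n}e^{int^2/2\pi}$ and $Z=\alpha(a)$. After Fourier transformation, $a$ is multiplication by $q^ke^t$ and $b$ acts on $\mathcal D$ by the substitution $(k,t)\mapsto(k-1,t-\pi i/n)$. Hence $Z\mathcal D=\mathcal D$. The quotient of $\alpha$ by its shift is $-q\,(q^ke^t)^{-1}$, so $\tilde b:=ZbZ^*$ equals $-qa^{-1}b$ on $\mathcal D$. Conjugating with $U_s$ gives
$$\alpha(sa)\,b\,\alpha(sa)^*=s^{-1}\tilde b\qquad(s\in\Gamma).\tag{1}$$

Let $J$ be complex conjugation on $L^2(\Gamma)$. Then $Jb^*J=b$ and $Ja^*J=a^{-1}$. Since $\alpha(\gamma^{-1})=\alpha(\gamma)$, we have $JZ^*J=Z$, and so $I=ZJ$ is an involution. We find $R(a)=a^{-1}$ and $R(b)=\tilde b$. As $Z\in M(A)$, it follows that $R(A)=A$.

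It is enough to check the last identity on $a$ and $b$, and on $a$ it is clear. Apply (1) along the spectral decompositions of $a\otimes1$ and of $1\otimes a$. This shows that conjugation by $\Phi(Z)=\alpha(a\otimes a)$ takes $a\otimes b$ to $1\otimes\tilde b$, and $b\otimes1$ to $\tilde b\otimes a^{-1}$. Therefore
$$\Phi(\tilde b)=1\otimes\tilde b\dotplus\tilde b\otimes a^{-1}.$$
The operator $\Sigma(R\otimes R)\Phi(b)$ is a normal extension of the same sum, so the two agree. ∎

## 3. The averaging formula

In this section, $g$ is a real continuous function on $\overline\Gamma$ such that $g(0)=0$ and $z^3g(z)$ is bounded.

**3.1 Proposition** *For all $\xi\in\mathcal D$,*
$$\int_\Gamma\langle g(T_s)\xi,\xi\rangle\,|s|^2\,ds=\|a^{-1}\xi\|^2\int_\Gamma g(z)\,|z|^2\,dz .$$

**3.2 Remark** Suppose that $a$ and $b$ were numbers and $\Gamma$ were $\mathbb C\setminus\{0\}$. Then $|s|^2ds$ would be Lebesgue measure, and the formula would be the substitution $z=sa+b$. So it says that the left side does not depend on the translation by $b$. This suggests scaling $b$ down to $0$.

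For $r>0$, let $V_r=|a|^{-in(\log r)/\pi}$, so that $V_rbV_r^*=rb$. Put
$$T_{r,s}=V_rT_sV_r^*=sa\dotplus rb .$$
Observe that $T_{r,rs}=rT_s$.

**3.3 Lemma** *For $\xi\in\mathcal D$ there is a constant $C(\xi)$ such that, for all $r$ and $s$,*
$$\|g(T_{r,s})\xi\|\le C(\xi)\min\{1,\ (1+r)^3|s|^{-3}\}.$$
*It can be chosen so that $C(|a|^w\xi)$ and $C(|b|^w\xi)$ are locally bounded in $w\in\mathbb C$.*

**Proof:** On $\mathcal D$ we have $\xi=s^{-1}(T_{r,s}-rb)a^{-1}\xi$. Hence, for $h=g$, $zg$ or $z^2g$,
$$h(T_{r,s})\xi=s^{-1}\big((zh)(T_{r,s})\,a^{-1}\xi-r\,h(T_{r,s})\,ba^{-1}\xi\big).$$
Apply this three times. We can take for $C(\xi)$ a fixed multiple of the largest of the norms $\|\xi\|$ and $\|X\xi\|$, where $X$ is a product of three factors $a^{-1}$ or $ba^{-1}$. The last claim follows because each $X$ commutes with $|a|^w$ and $|b|^w$ up to a scalar that is continuous in $w$. ∎

So, for $\xi,\eta\in\mathcal D$, we have absolutely convergent integrals
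$$N_r(\xi,\eta)=\int_\Gamma\langle g(T_{r,s})\xi,\eta\rangle\,|s|^2\,ds,\qquad Y(\xi,\eta)=\int_\Gamma\langle g(T_s)\xi,\eta\rangle\,\bar s\,ds .$$
The local bounds also show that these forms give entire functions of $w$ when $\xi,\eta$ are replaced by $|a|^{iw}\xi,|a|^{i\bar w}\eta$ or by $|b|^{iw}\xi,|b|^{i\bar w}\eta$.

**3.4 Lemma** *We have $N_1(|a|^2\xi,\eta)=N_1(\xi,|a|^2\eta)$ for all $\xi,\eta\in\mathcal D$.*

**Proof:** Since $U_\gamma T_sU_\gamma^*=T_{\gamma s}$, we have $Y(U_\gamma^*\xi,U_\gamma^*\eta)=\bar\gamma^{-1}Y(\xi,\eta)$. Taking $\gamma=qe^{-\pi w/n}$ gives
$$Y(v|b|^{iw}\xi,\ v|b|^{i\bar w}\eta)=q\,e^{\pi w/n}\,Y(\xi,\eta)$$
for real $w$, and hence for all $w$. At $w=-i$ the scalar is $1$ and we get $Y(b\xi,(b^*)^{-1}\eta)=Y(\xi,\eta)$. In other words,
$$Y(b\xi,\eta)=Y(\xi,b^*\eta).\tag{2}$$

Because $T_s$ commutes with $g(T_s)$, we have
$$\langle g(T_s)(sa+b)\xi,\eta\rangle=\langle g(T_s)\xi,(\bar sa^*+b^*)\eta\rangle .$$
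Multiply by $\bar s$ and integrate. The result is
$$N_1(a\xi,\eta)+Y(b\xi,\eta)=N_1(\xi,a^*\eta)+Y(\xi,b^*\eta).$$
By (2), $N_1(a\xi,\eta)=N_1(\xi,a^*\eta)$. The form $N_1$ is hermitian, so also $N_1(a^*\xi,\eta)=N_1(\xi,a\eta)$. The lemma follows by combining the two. ∎

**Proof of proposition 3.1:** Consider the entire function
$$f(w)=N_1\big(|a|^{inw/\pi}\xi,\ |a|^{in\bar w/\pi}\xi\big).$$
By 3.4 it has period $2\pi i/n$, so that $f(w)=\sum_{j\in\mathbb Z}c_je^{njw}$. With $\xi_\beta=|a|^{n\beta/\pi}\xi$ we have $f(\log r+i\beta)=N_r(\xi_{-\beta},\xi_\beta)$. Therefore
$$|c_j|\,r^{nj}\le m(r):=\frac n{2\pi}\int_0^{2\pi/n}|N_r(\xi_{-\beta},\xi_\beta)|\,d\beta .$$

By 3.3, $m(r)$ is bounded for $r\le1$. Hence $c_j=0$ for $j<0$.

For $r\ge1$, substitute $rs$ for $s$ to get
$$r^{-2}N_r(\xi_{-\beta},\xi_\beta)=\int_\Gamma\langle g(rT_s)\xi_{-\beta},\xi_\beta\rangle\,|s|^2\,ds .$$
By 3.3, the integrand is bounded by a constant times $\min\{|s|^2,|s|^{-1}\}$, uniformly in $r\geq 1$ and $0\le\beta\le2\pi/n$. It tends to $0$ as $r\to\infty$, because $g(rz)\to0$ boundedly for every $z\in\overline\Gamma$. So $m(r)=o(r^2)$. As $n\ge2$, this gives $c_j=0$ for $j>0$.

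Thus $f$ is constant, and $N_r(\xi,\xi)$ does not depend on $r$.

Now let $r\to0$. For $\lambda\notin\overline\Gamma$, the resolvents $(T_{r,s}-\lambda)^{-1}$ are uniformly bounded, and for $\eta\in\mathcal D$,
$$(T_{r,s}-\lambda)^{-1}(sa-\lambda)\eta-\eta=-r\,(T_{r,s}-\lambda)^{-1}b\eta\to0 .$$
Since $(sa-\lambda)\mathcal D$ is dense, they converge strongly to $(sa-\lambda)^{-1}$. All these operators are normal, so the adjoints converge as well. By the Stone–Weierstrass theorem, $g(T_{r,s})\to g(sa)$ strongly. Dominated convergence, using 3.3 again, gives
$$N_1(\xi,\xi)=\int_\Gamma\langle g(sa)\xi,\xi\rangle\,|s|^2\,ds=\|a^{-1}\xi\|^2\int_\Gamma g(z)\,|z|^2\,dz .$$
The last equality follows from the spectral theorem for $a$ and the invariance of $ds$. ∎

## 4. The Haar weights and the scaling constant

Let $\psi=\operatorname{Tr}(|b|\,\cdot\,|b|)$ be the normal semi-finite faithful weight on $B(H)$ with density $|b|^2$, and let $\varphi=\psi\circ R$. Then
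$$\psi(p_\eta)=\|b\eta\|^2,\qquad\varphi(p_\eta)=\|\tilde b\eta\|^2 .$$
The modular group of $\psi$ is $\sigma_t=\operatorname{Ad}|b|^{2it}$. It satisfies $\sigma_t(a)=e^{2\pi t/n}a$ and $\sigma_t(b)=b$.

**4.1 Theorem** *The restrictions of $\psi$ and $\varphi$ to $A$ are faithful, lower semi-continuous, densely defined KMS-weights. If*
$$x=\sum_{k,\ell\in\mathbb Z_{2n}}\Big(\int f_{k,\ell}(|b|,t)\,|a|^{it}\,dt\Big)v^ku^\ell$$
*is positive, with $f_{k,\ell}\in C_c([0,\infty)\times\mathbb R)$, then*
$$\frac{\pi}{2n^2}\,\psi(x)=\int_0^\infty f_{0,0}(r,0)\,r\,dr .$$

**Proof:** For $x=h(a)g(b)$ with $g$ and $h$ of compact support, Plancherel's theorem gives
$$\psi(x^*x)=\int_\Gamma|h(z)|^2dz\int_\Gamma|g(z)|^2|z|^2dz<\infty .$$
So $\psi$ is densely defined on $A$. We have $\sigma_t(h(a)g(b))=h(e^{2\pi t/n}a)g(b)$, so $\sigma$ restricts to a norm continuous group on $A$. Faithfulness, lower semi-continuity and the KMS-property are inherited from $B(H)$. The statement for $\varphi$ follows since $R(A)=A$.

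Identify $H$ with $L^2(\mathbb R)\otimes\mathbb C^{2n}$. On the first factor, $\int f(|b|,t)|a|^{it}dt$ has the continuous kernel $\frac n\pi f\big(e^t,\frac n\pi(t-t')\big)$. On the second factor, $v^ku^\ell$ has trace $2n$ if $k=\ell=0$, and trace $0$ otherwise. Mercer's theorem, applied on increasing compact intervals, gives
$$\psi(x)=\frac{2n^2}\pi\int_{\mathbb R} f_{0,0}(e^t,0)\,e^{2t}\,dt .\qquad∎$$

On a factor, the modular group determines a weight up to a scalar. So $\frac\pi{2n^2}\psi$ is precisely the weight of [VD]. We come to the main result.

**4.2 Theorem** *Let $x\in A$ and $\omega\in A^*$ be positive. If $\psi(x)<\infty$, then*
$$\psi\big((\iota\otimes\omega)\Phi(x)\big)=\omega(1)\psi(x).$$
*If $\varphi(x)<\infty$, then $\varphi\big((\omega\otimes\iota)\Phi(x)\big)=\omega(1)\varphi(x)$.*

The slices lie in $M(A)\subseteq B(H)$, so the formulas make sense. We will see in 4.5 that they lie in $A$. The first of the next two lemmas is a reformulation of the averaging formula, and the second one removes the factor $a^{-1}$ from it.

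**4.3 Lemma** *For $\xi,\eta\in\mathcal D$ we have $\psi\big((\omega_\xi\otimes\iota)\Phi(p_\eta)\big)=\|a^{-1}\xi\|^2\,\|b\eta\|^2$.*

**Proof:** Plancherel's theorem says that $\int|\langle U_\gamma\theta,\zeta\rangle|^2d\gamma=\int|\theta|^2|\zeta|^2$ for $\theta,\zeta\in H$. By summation we obtain two formulas. For a bounded function $\theta\in H$, a positive $y\in B(H)$ and a positive normal functional $\rho$,
$$\int_\Gamma\langle yU_\gamma\theta,U_\gamma\theta\rangle\,d\gamma=\operatorname{Tr}\big(\theta(b)^*y\,\theta(b)\big),\qquad\int_\Gamma\rho(U_\gamma^*p_\eta U_\gamma)\,d\gamma=\rho\big(|\eta|^2(b)\big).$$

Take $y=(\omega_\xi\otimes\iota)\Phi(p_\eta)$ and $\rho=\omega_{\xi\otimes\theta}\circ\Phi$. By 2.3 the two integrands are equal. Using the direct integral in 2.3, we get
$$\operatorname{Tr}\big(\theta(b)^*y\,\theta(b)\big)=\int_\Gamma\langle|\eta|^2(T_s)\xi,\xi\rangle\,|\theta(s)|^2\,ds .$$
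Let $\theta(s)=|s|\,1_{\{|s|\le m\}}$ and let $m\to\infty$. By monotone convergence,
$$\psi(y)=\int_\Gamma\langle|\eta|^2(T_s)\xi,\xi\rangle\,|s|^2\,ds .$$
Now apply 3.1 with $g=|\eta|^2$, extended by $g(0)=0$. ∎

**4.4 Lemma** *For $\xi\in H$ and $\eta\in D(\tilde b)$ we have $\varphi\big((\omega_\xi\otimes\iota)\Phi(p_\eta)\big)=\|\xi\|^2\,\|\tilde b\eta\|^2$.*

**Proof:** Take an orthonormal basis $(e_j)$ and define $\zeta_j(\xi,\eta)\in H$ by
$$\langle\zeta_j(\xi,\eta),\theta\rangle=\langle W(\eta\otimes e_j),\xi\otimes\theta\rangle .$$
Then $(\omega_\xi\otimes\iota)\Phi(p_\eta)=\sum_jp_{\zeta_j(\xi,\eta)}$.

First let $\xi,\eta,\theta\in\mathcal D$. We have $W(a\otimes1)=(a\otimes a)W$ and $a^*\tilde b^*\theta=-qb^*\theta$. Hence
$$\langle\zeta_j(\xi,\eta),\tilde b^*\theta\rangle=-q^{-1}\langle\zeta_j(a^*\xi,a^{-1}\eta),b^*\theta\rangle .$$
By 4.3, $\zeta_j(a^*\xi,a^{-1}\eta)\in D(b)$. Since $\mathcal D$ is a core for $\tilde b^*$, it follows that $\zeta_j(\xi,\eta)\in D(\tilde b)$ and
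$$\tilde b\,\zeta_j(\xi,\eta)=-q^{-1}b\,\zeta_j(a^*\xi,a^{-1}\eta).$$
Using 4.3 once more, we find
$$\sum_j\|\tilde b\,\zeta_j(\xi,\eta)\|^2=\|a^{-1}a^*\xi\|^2\,\|ba^{-1}\eta\|^2=\|\xi\|^2\,\|\tilde b\eta\|^2 .$$

So the sesquilinear map $(\xi,\eta)\mapsto(\tilde b\,\zeta_j(\xi,\eta))_j\in\ell^2(H)$ is continuous for the norm of $\xi$ and the graph norm of $\eta$. It extends to $H\times D(\tilde b)$. The extension is given by the same formula, because each $\zeta_j$ is continuous and $\tilde b$ is closed. ∎

**Proof of theorem 4.2:** A positive $x\in B(H)$ with $\varphi(x)<\infty$ is a sum $\sum p_{\eta_i}$ with all $\eta_i\in D(\tilde b)$. A positive normal functional is a sum $\sum\omega_{\xi_i}$. So 4.4 gives the second formula for normal $\omega$. Applying $R$ and using 2.4, we get the first formula for normal $\omega$.

Any positive $\omega\in A^*$ is the sum of a positive normal functional and a positive functional $\omega'$ that vanishes on $\mathcal K$. The latter has the form $\int\varepsilon_\gamma\,d\mu(\gamma)$ for a finite measure $\mu$. By 2.3,
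$$(\iota\otimes\omega')\Phi(x)=\int U_\gamma xU_\gamma^*\,d\mu(\gamma).$$
The unitaries $U_\gamma$ commute with $|b|$, so the value of $\psi$ on this element is $\omega'(1)\psi(x)$. This proves the first formula in general, and $R$ turns it into the second one. ∎

**4.5 Theorem** *The pair $(A,\Phi)$ is a locally compact quantum group, with right Haar weight $\psi$ and left Haar weight $\varphi$.*

**Proof:** In view of 2.2, 4.1 and 4.2, the only remaining axiom in definition 4.1 of [K-V] is the following. The slices $(\iota\otimes\omega)\Phi(x)$, with $x\in A$ and $\omega\in A^*$, must have $A$ as their closed linear span, and similarly on the other side. By 2.4 it is enough to treat one side. Since $(\iota\otimes\varepsilon_1)\Phi=\iota$, we only have to show that $y=(\iota\otimes\omega)\Phi(x)$ belongs to $A$. We may assume that $x$ and $\omega$ are positive and that $\psi(x)<\infty$.

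Choose $f\in C_c(\overline\Gamma)$ equal to $1$ near $0$. By 4.2, $y^{1/2}|b|$ extends to a Hilbert–Schmidt operator. As $|b|^{-1}(1-f(b))$ is bounded, $y(1-f(b))\in\mathcal K\subseteq A$.

Next, let $(h_m)$ be an approximate identity for $C_0(\Gamma)$ consisting of functions with compact support. Then $xh_m(a)\to x$ and $\omega(\,\cdot\,h_m(a))\to\omega$ in norm. So $y$ is the norm limit of
$$(\iota\otimes\omega)\big(\Phi(x)\,h_m(a\otimes a)\,(1\otimes h_m(a))\big).$$
The function $(s,s')\mapsto h_m(ss')h_m(s')$ lies in $C_0(\Gamma)\otimes C_0(\Gamma)$. Hence $y$ is a limit of sums of elements $y'h(a)$ with $y'\in M(A)$ and $h\in C_0(\Gamma)$. Since $h(a)f(b)\in A$, we get $yf(b)\in A$. ∎

**4.6 Proposition** *The scaling group of $(A,\Phi)$ is $\tau_t=\operatorname{Ad}|a|^{-2it}$, so that $\tau_t(a)=a$ and $\tau_t(b)=e^{2\pi t/n}b$. For all positive $x$,*
$$\psi(\tau_t(x))=e^{-4\pi t/n}\psi(x),\qquad\varphi(\tau_t(x))=e^{-4\pi t/n}\varphi(x).$$

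**Proof:** By proposition 6.8 of [K-V], the scaling group $\tau'$ and the modular group $\sigma$ of the right Haar weight satisfy $\Phi\circ\sigma_t=(\sigma_t\otimes\tau'_{-t})\circ\Phi$.

The same equation holds for $\tau$. Indeed, $\sigma_t\otimes\tau_{-t}$ fixes $a\otimes b$ and $b\otimes1$, and it multiplies $a\otimes a$ by $e^{2\pi t/n}$. Slicing the first leg and using the density shown in 4.5, we get $\tau'=\tau$.

Finally, $\|b|a|^{-2it}\eta\|^2=e^{-4\pi t/n}\|b\eta\|^2$, and the same holds for $\tilde b$. This proves the two formulas for $x=p_\eta$, and hence for all positive $x$. ∎

## 5. Conclusions

The quantum exponential function is needed to construct $\Phi$, but it plays no further role in finding the Haar weights. The analysis is all in proposition 3.1, whose proof uses only that $a\dotplus b$ is normal with spectrum in $\overline\Gamma$. The invariance proof needs no antipode, dual quantum group or pentagon equation. The scaling group is identified afterwards, from the weight.

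We have treated the main theorem of [VD], on the $az+b$-group at a root of unity. We have not discussed the formula for the regular representation or the further examples in section 5 of that paper. It would be interesting to know whether an averaging formula also gives the Haar weights for those examples, and for the higher rank quantum groups of [DC-S-S-V].
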